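\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Lcl}{\mathrm{L}^{\mathrm{cl}}}
\newcommand{\cLT}{c_{\mathrm{LT}}}

\title[Sharp Lieb--Thirring inequalities on manifolds]
{Sharp Lieb--Thirring inequalities on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every Riemannian manifold the Lieb--Thirring
inequalities of order $\gamma\ge3/2$ hold with the sharp semiclassical
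constant, once a zero-order term determined by the local geometry is
added to the Laplacian. On a closed manifold this term is a constant.
For $\gamma=1$ we obtain $2/\sqrt3$ times the semiclassical constant.
The results hold for sections of Hermitian bundles, uniformly in the
connection. As an application we estimate the dimension of the attractor
of the Navier--Stokes system in a domain on a sphere with an arbitrary
metric.
\end{abstract}

\subjclass[2020]{35P15, 58J50, 26D10, 35Q30.}
\keywords{Lieb--Thirring inequalities, Sharp constants, Riemannian
manifolds, Navier--Stokes equations, Attractors}

\maketitle

\section{Introduction}\label{sec1}

The negative eigenvalues of the Schr\"odinger operator $-\Delta-V$ in
$L_2(\mathbb{R}^d)$ are controlled by the Lieb--Thirring
inequalities~\cite{LT}
\begin{equation}\label{LT}
\Tr(-\Delta-V)_-^\gamma\le
\mathrm{L}_{\gamma,d}\int_{\mathbb{R}^d}V_+(x)^{\gamma+d/2}dx,
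\end{equation}
where $t_\pm=\max(\pm t,0)$. By the Weyl asymptotics the constant here
cannot be smaller than
$$
\Lcl_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(\gamma+d/2+1)}\,.
$$

Laptev and Weidl~\cite{LW} reduced \eqref{LT} to a one-dimensional
problem. Let $R_\gamma$ be the best constant in the inequality
\begin{equation}\label{1D}
\Tr\Bigl(-\frac{d^2}{ds^2}-W\Bigr)_-^\gamma\le
R_\gamma\Lcl_{\gamma,1}\int_{\mathbb{R}}\Tr W(s)^{\gamma+1/2}ds,
\end{equation}
where $W$ is a bounded continuous function whose values are non-negative
compact operators in a separable Hilbert space. Then
\begin{equation}\label{R}
R_\gamma=1\quad\text{for }\gamma\ge3/2,\qquad R_1=2/\sqrt3=1.1547\dots\,.
\end{equation}
The first equality is proved in~\cite{LW}, and the second is a recent
theorem of Read and Schulz~\cite{RS}. For $1<\gamma<3/2$ the argument
of~\cite{AL} gives $R_\gamma\le R_1$; see~\cite{OAI} for the exact value.
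Applying \eqref{1D} to the Cartesian coordinates one after another gives
$\mathrm{L}_{\gamma,d}\le R_\gamma\Lcl_{\gamma,d}$ for $\gamma\ge1$.
In higher dimensions the equality
$\mathrm{L}_{\gamma,d}=\Lcl_{\gamma,d}$ has recently been extended
below $\gamma=3/2$ in~\cite{CDL}.

This paper is concerned with the same inequalities on Riemannian
manifolds, where they were established with unspecified constants
in~\cite{GMT}. Explicit constants have mostly been found one geometry at
a time: on the torus~\cite{ILtor}, on the sphere~\cite{IL}, \cite{ILZ},
and on the hyperbolic space~\cite{ILW}. Our starting point is the paper
of Ilyin and Laptev~\cite{IL}, who point out that the ingredients of the
Euclidean proof are missing already on $\mathbb{S}^2$.

The closest general result comes from the commutator method of
Stubbe~\cite{St} and Harrell and Stubbe~\cite{HS}. For $\gamma\ge2$ this
method gives the semiclassical constant on a manifold immersed in a
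Euclidean space, a multiple of the squared mean curvature being added to
the operator. It rests on a monotonicity with respect to the coupling
constant that fails for $\gamma<2$.

The usual localization does not give sharp constants. The metric is not
Euclidean in a chart, and cut-off functions enter the two sides of the
inequality with different powers. One therefore loses a factor
$1+\varepsilon$ and has to add to the Laplacian a number $B_\varepsilon$
that blows up as $\varepsilon\to0$. For the Sobolev inequality the
possibility of taking $\varepsilon=0$ was conjectured by Aubin and proved
by Hebey and Vaugon~\cite{HV} through a blow-up analysis of extremal
functions. The semiclassical constant, in contrast, is approached as the
number of eigenvalues tends to infinity, and a different method is needed.

We prove in Section~\ref{sec2} that:
\begin{itemize}
\item[] on every closed Riemannian manifold $M$ of dimension $d$ there is
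a number $B=B(M)$ such that for all $V$ and all $\gamma\ge1$
\begin{equation}\label{item1}
\Tr(-\Delta+B-V)_-^\gamma\le
R_\gamma\Lcl_{\gamma,d}\int_MV_+^{\gamma+d/2}dx,
\end{equation}
so that for $\gamma\ge3/2$ the constant is semiclassical and sharp;
\medskip
\item[] on an arbitrary Riemannian manifold, complete or not, inequality
\eqref{item1} holds with
\begin{equation}\label{item2}
B(x)=C_d\,r(x)^{-2},
\end{equation}
where $r(x)$ is a length scale on which the geometry near $x$ is bounded;
the same $B$ serves for all magnetic fields and matrix-valued potentials;
\medskip
\item[] on a closed surface every orthonormal family
$\{\psi_j\}_{j=1}^N\subset H^1(M)$ satisfies
\begin{equation}\label{item3}
\int_M\biggl(\sum_{j=1}^N|\psi_j|^2\biggr)^2dx\le
\frac1{\sqrt3\,\pi}\biggl(\sum_{j=1}^N\|\nabla\psi_j\|^2+BN\biggr),
\end{equation}
and the constant is the same for vector fields having a stream function.
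\end{itemize}

The proof has three ingredients:
\begin{itemize}
\item[] 1). In a geodesic spherical shell the distance to the centre
takes the place of a Cartesian coordinate, and the lifting of~\cite{LW}
reduces the problem to the geodesic spheres, which have dimension $d-1$.
\item[] 2). A cut-off depending only on this distance is removed by the
Liouville change of variables, with no loss in the constant.
\item[] 3). The function $1$ is \emph{exactly} a positive superposition of
such cut-offs. The construction uses shells of arbitrarily small radii,
but their total localization error is finite.
\end{itemize}

In Section~\ref{sec3} we apply \eqref{item3} to the Navier--Stokes system
with no-slip boundary conditions in a domain $\Omega$ on a surface
diffeomorphic to $\mathbb{S}^2$. For a metric of non-negative curvature
the estimate of the dimension of the attractor reads
\begin{equation}\label{dimintro}
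\dim_F\mathscr{A}\le\frac1{2\sqrt3\,\pi}
\biggl(\frac{|\Omega|}{\lambda_1}\biggr)^{1/2}\frac{\|f\|}{\nu^2}
+\frac{2B|\Omega|}{\sqrt3\,\pi}\,,
\end{equation}
where $\lambda_1$ is the first eigenvalue of the Stokes operator.

Two problems are not settled here. We do not find the sharp constant for
$\gamma=1$, which is unknown even in $\mathbb{R}^2$, and
\eqref{dimintro} has the same order in $\nu$ as the classical
estimate in~\cite{T}.

\section{Lieb--Thirring inequalities on manifolds}\label{sec2}

We begin with the notation. Let $M$ be a smooth Riemannian manifold of
dimension $d\ge1$ without boundary, not necessarily complete, with
curvature tensor $\mathrm{Rm}$. Let $\inj(x)$ be the supremum of the radii
of the balls about $0\in T_xM$ on which $\exp_x$ is defined and is a
diffeomorphism onto its image. We call $r\colon M\to(0,\infty)$ a
\emph{regularity scale of order $k$} if $|r(x)-r(y)|\le\dist(x,y)$ and
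\begin{equation}\label{scale}
\inj(x)\ge r(x),\qquad
|\nabla^j\mathrm{Rm}(x)|\le r(x)^{-2-j},\quad j=0,\dots,k.
\end{equation}
Such a function always exists. Indeed, let $r_0(y)$ be the largest number
in $(0,1]$ satisfying \eqref{scale} at $y$. Then $r_0$ is locally bounded
away from zero, and we can take $r(x)=\inf_y(r_0(y)+\dist(x,y))$.
On a closed manifold, and on any manifold of bounded geometry, $r$ can be
taken constant.

Let $E\to M$ be a Hermitian vector bundle of finite rank with a smooth
metric connection $\nabla$. We write $\tr$ for the trace in a fibre and set
$$
\mathcal{D}=\{u\in L_2(M,E)\cap H^1_{\mathrm{loc}}:\
|\nabla u|,\ |u|/r\in L_2(M)\}.
$$
No boundary conditions are imposed. A potential is a measurable field of
Hermitian endomorphisms of $E$. By the variational principle it is enough
to consider non-negative potentials.

\subsection*{The general case}

\begin{theorem}\label{Th:main}
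For every $d\ge1$ there are an integer $k_d$ and a constant $C_d$ with
the following property. Let $M$, $E$, $\nabla$ be as above, let $r$ be a
regularity scale of order $k_d$, let $\gamma\ge1$, and let $V\ge0$ be a
potential with $\tr V^{\gamma+d/2}\in L_1(M)$. Set
$$
h[u]=\int_M\bigl(|\nabla u|^2+C_dr^{-2}|u|^2-\langle Vu,u\rangle\bigr)dx.
$$
Then every family $\{u_j\}_{j=1}^N\subset\mathcal{D}$ that is orthonormal
in $L_2(M,E)$ satisfies
\begin{equation}\label{main}
\sum_{j=1}^N\bigl(h[u_j]\bigr)_-^\gamma\le
R_\gamma\Lcl_{\gamma,d}\int_M\tr V^{\gamma+d/2}dx.
\end{equation}
Consequently, for the operator defined by the form $h$ on $\mathcal{D}$
\begin{equation}\label{mainspec}
\Tr\bigl(\nabla^*\nabla+C_dr^{-2}-V\bigr)_-^\gamma\le
R_\gamma\Lcl_{\gamma,d}\int_M\tr V^{\gamma+d/2}dx.
\end{equation}
\end{theorem}

The proof is by induction on $d$ and follows the two lemmas below.
We set $k_0=0$. The letter $C$ denotes various positive constants
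depending only on $d$.

We need some standard facts about normal coordinates. Let
$p=\max(k_{d-1}+2,6)$. Fix $x_0\in M$ and multiply the metric by a constant
so that $r(x_0)=1$. Then $r\ge1/2$ in the ball of radius $1/2$ about $x_0$.
If $k_d$ is large enough, the Jacobi equation shows (see, for
instance,~\cite{E}) that for some $c=c(d)\in(0,1/8]$ the metric in normal
coordinates $z$ centred at $x_0$ satisfies
\begin{equation}\label{normal}
\tfrac12I\le(g_{ij}(z))\le2I,\qquad
\|g_{ij}\|_{C^p}\le C\qquad\text{for }|z|\le4c.
\end{equation}
We fix such $k_d$ and $c$ and record two consequences, stated in the
original metric.

First, let $z=t\theta$, where $\theta\in\mathbb{S}^{d-1}$ and
$0<t\le c\,r(x_0)$. The metric is $dt^2+t^2g_t$ and the volume element is
$J\,dt\,d\theta$ with $J=t^{d-1}\sqrt{\det g_{ij}(t\theta)}$, so that
\begin{equation}\label{J}
|\partial_t\log J|\le Ct^{-1},\qquad|\partial_t^2\log J|\le Ct^{-2}.
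\end{equation}
Here $g_t$ is the restriction of $g_{ij}(t\theta)d\theta^id\theta^j$ to
$\mathbb{S}^{d-1}$. By \eqref{normal} these metrics are uniformly equivalent
to the round one and uniformly bounded in $C^p$. Hence their curvatures
are bounded together with $p-2$ derivatives. Their injectivity radii are
bounded below by the inverse function theorem applied to the exponential
map. Thus, for $d\ge2$, the geodesic sphere $\Sigma_t$ of radius $t$
about $x_0$ has the property
\begin{equation}\label{slice}
\text{the constant $t/C$ is a regularity scale of order $k_{d-1}$ on }\Sigma_t.
\end{equation}

Secondly, there is a smooth function $\ell$ on $M$ such that
\begin{equation}\label{ell}
C^{-1}r\le\ell\le r,\qquad|\nabla^j\ell|\le Cr^{1-j},\quad j\le4.
\end{equation}
This is Whitney's regularization. Take a maximal family of disjoint balls
$B(x_i,c\,r(x_i)/10)$. The balls $B(x_i,c\,r(x_i)/2)$ cover $M$, and the
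balls $B(x_i,c\,r(x_i))$ have bounded overlap by \eqref{normal}. We let
$\ell$ be a small multiple of
$\sum_ir(x_i)\chi\bigl(\dist(\cdot,x_i)/(c\,r(x_i))\bigr)$, where
$\chi\ge0$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$.

\subsection*{Partition of unity by geodesic shells}

Let
$$
\phi(t)=c_0\exp\Bigl(-\frac1{(t-1)(2-t)}\Bigr)\quad\text{for }1<t<2,
\qquad\phi(t)=0\quad\text{otherwise},
$$
where $c_0$ is chosen so that $\int_{\mathbb{R}^d}\phi(|\xi|)d\xi=1$.
A pair $\alpha=(y,a)$ with $y\in M$ and $0<2a\le c\,r(y)$ is called
\emph{admissible}. The corresponding shell and weight are
$$
S_\alpha=\{x:\ a<\dist(x,y)<2a\},\qquad
w_\alpha(x)=a^{-d}\phi\bigl(\dist(x,y)/a\bigr).
$$

\begin{lemma}\label{L:part}
There is a positive $\sigma$-finite measure $\mu$ on the set of admissible
pairs such that for every $x\in M$
\begin{equation}\label{part}
\int w_\alpha(x)\,d\mu(\alpha)=1,\qquad
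\int a^{-d-2}\,\mathbf{1}_{S_\alpha}(x)\,d\mu(\alpha)\le Cr(x)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For a function $m$ on $M$ and $0<\delta\le c/4$ we set
$$
|m|_j=\sup_{x}\sum_{i=0}^jr(x)^i|\nabla^im(x)|,\qquad
\Phi_\delta m(x)=\int_Mw_{(y,\delta\ell(y))}(x)\,m(y)\,dy.
$$
We claim that for some $A=A(d)\ge1$
\begin{equation}\label{Phi}
|m-\Phi_\delta m|_4\le A|m|_4,\qquad
|m-\Phi_\delta m|_j\le A\delta^2|m|_{j+2},\quad j=0,2.
\end{equation}
Since $\ell\le r$ and $r$ is $1$-Lipschitz,
\begin{equation}\label{near}
\dist(x,y)<2\delta\ell(y)\quad\text{implies}\quad\dist(x,y)\le3\delta r(x).
\end{equation}
The claim is invariant under scaling of the metric, so it suffices to
estimate the derivatives at a point $x_0$ with $r(x_0)=1$. For $x$ close
to $x_0$ we identify $T_xM$ with $\mathbb{R}^d$ by orthonormalizing the
coordinate frame, and denote by $\mathcal{J}(x,\eta)$ the Jacobian of
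$\exp_x$ at $\eta$. In view of \eqref{near}, the substitution
$y=\exp_x(\delta\xi)$ gives
$$
\Phi_\delta m(x)=\int_{|\xi|\le4}F(x,\delta\xi,|\xi|)\,d\xi,
$$
where
$$
F(x,\eta,t)=\ell(y)^{-d}\phi\bigl(t/\ell(y)\bigr)\,m(y)\,
\mathcal{J}(x,\eta),\qquad y=\exp_x\eta,\quad|\eta|\le c.
$$
By \eqref{normal} and the geodesic equation, $\exp_x\eta$ has bounded
derivatives in $(x,\eta)$ up to order $5$. Together with \eqref{ell} this
shows that the derivatives of $F$ in $(x,\eta)$ of order $j\le4$ are
bounded by $C|m|_j$, uniformly in $t\in[0,4]$. The first inequality in
\eqref{Phi} follows. Next we expand $F$ in $\eta$ about $\eta=0$.
Since $\mathcal{J}(x,0)=1$, the constant term has integral $m(x)$.
The linear term is odd in $\xi$ and has integral zero. The remainder and
its $x$-derivatives up to order $j\le2$ are bounded by
$C\delta^2|m|_{j+2}$. This proves~\eqref{Phi}.

We now correct the error made at each scale by shells of the next scale,
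in the spirit of Nash's iteration~\cite{N}. Let
$$
\tau=\frac1{8A},\qquad
\varepsilon=\min\Bigl(\frac{c^2}{16},\frac\tau{4A}\Bigr),\qquad
\delta_n^2=\varepsilon(2\tau)^n,
$$
and, starting from $e_0=0$, define for $n\ge0$
$$
m_n=(1-\tau)\tau^n+e_n,\qquad e_{n+1}=m_n-\Phi_{\delta_n}m_n.
$$
We use the three estimates in \eqref{Phi} in turn. The first gives
$|m_{n+1}|_4\le1+A|m_n|_4$, and therefore $|m_n|_4\le(2A)^n$. Then
$$
|e_{n+1}|_2\le A\varepsilon(2\tau)^n(2A)^n=A\varepsilon2^{-n}\le2^{-n-1},
$$
so that $|m_n|_2\le2^{1-n}$. Finally,
$$
|e_{n+1}|_0\le A\varepsilon(2\tau)^n2^{1-n}=2A\varepsilon\tau^n
\le\tfrac12\tau^{n+1}.
$$
Since $\tau\le1/8$, it follows that $0<m_n\le2\tau^n$ on $M$. Furthermore,
$$
\sum_{i=0}^n\Phi_{\delta_i}m_i=\sum_{i=0}^n(m_i-e_{i+1})
=1-\tau^{n+1}-e_{n+1}\to1\quad\text{as }n\to\infty.
$$
Hence the identity in \eqref{part} holds for the positive measure defined by
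$$
\int G(y,a)\,d\mu=\sum_{n=0}^\infty\int_MG\bigl(y,\delta_n\ell(y)\bigr)m_n(y)\,dy.
$$
In the second integral in \eqref{part} the $n$th term involves, by
\eqref{near}, only the points $y$ in the ball of radius $3\delta_nr(x)$
about $x$. This ball has volume at most $C(\delta_nr(x))^d$, and
$\ell\ge r(x)/C$ in it. The $n$th term is therefore at most
$C\tau^n(\delta_nr(x))^{-2}=C\varepsilon^{-1}2^{-n}r(x)^{-2}$,
and it remains to sum over $n$.
\end{proof}

\subsection*{Lieb--Thirring inequality in a shell}

\begin{lemma}\label{L:shell}
Let $d=1$, or let $d\ge2$ and suppose that Theorem~\ref{Th:main} holds in
dimension $d-1$. Then there is a constant $C'=C'(d)$ with the following
property. Let $\alpha=(y,a)$ be admissible, let $V\ge0$ be continuous, and set
$$
h_\alpha[u]=\int_{S_\alpha}\Bigl(w_\alpha\bigl(|\nabla u|^2-
\langle Vu,u\rangle\bigr)+C'a^{-d-2}|u|^2\Bigr)dx.
$$
Then for all $\gamma\ge1$, all orthonormal families
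$\{u_j\}_{j=1}^N\subset\mathcal{D}$ and all numbers $\lambda_j>0$
\begin{equation}\label{shell}
\begin{aligned}
-\sum_{j=1}^N\lambda_j^{\gamma-1}h_\alpha[u_j]\le{}&
\biggl(R_\gamma\Lcl_{\gamma,d}\int_Mw_\alpha\tr V^{\gamma+d/2}dx\biggr)^{1/\gamma}\\
&\times\biggl(\sum_{j=1}^N\lambda_j^\gamma\int_Mw_\alpha|u_j|^2dx\biggr)^{1-1/\gamma},
\end{aligned}
\end{equation}
where the last factor is $1$ for $\gamma=1$.
\end{lemma}

\begin{proof}
We write $S=S_\alpha$ and $w=w_\alpha$, and use polar coordinates
$(t,\theta)$ about $y$, so that $w=w(t)$, $a<t<2a$. Parallel transport
along the radial geodesics identifies the fibres of $E$ with $E_y$, and then
$$
|\nabla u|^2=|\partial_tu|^2+|\nabla^{\Sigma}u|^2,
$$
where $\nabla^\Sigma$ is the restriction of the connection to $\Sigma_t$.

We set
$$
\sigma(t)=w(t)^{1/(2\gamma)},\qquad s(t)=\int_{3a/2}^t\frac{dt'}{\sigma(t')}\,.
$$
Since $\sigma$ vanishes to infinite order at the end points, $s$ maps
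$(a,2a)$ onto $\mathbb{R}$. Let
$\mathcal{H}=L_2(\mathbb{S}^{d-1},d\theta;E_y)$. The map
$Uf=(\sigma J)^{1/2}f$ is unitary from $L_2(S,E)$ onto
$L_2(\mathbb{R},ds;\mathcal{H})$. Let $X$ be the function equal to
$w/\sigma^2=w^{1-1/\gamma}$ in $S$ and to zero elsewhere. For
$u\in\mathcal{D}$ we define
\begin{equation}\label{v}
v=UX^{1/2}u=\varphi u,\qquad\varphi=(wJ/\sigma)^{1/2}.
\end{equation}

We first transform the radial part of the form. Let
$$
b=\partial_t\log\varphi=\frac12\Bigl(1-\frac1{2\gamma}\Bigr)(\log w)'
+\frac12\partial_t\log J,\qquad\beta=\partial_s\log\varphi=\sigma b.
$$
The derivatives of $\log w$ have only power singularities at the end
points, so that $\beta$ and $\partial_s\beta$ are bounded. We have
$$
\int_Sw|\partial_tu|^2dx=\iint\varphi^2|\partial_su|^2ds\,d\theta
=\iint|\partial_sv-\beta v|^2ds\,d\theta.
$$
Hence $v\in H^1(\mathbb{R};\mathcal{H})$, and integration by parts gives
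\begin{equation}\label{radial}
\int_Sw|\partial_tu|^2dx=\int_{\mathbb{R}}\|\partial_sv\|_{\mathcal{H}}^2ds
+\int_Sw\,\frac{\beta^2+\partial_s\beta}{\sigma^2}\,|u|^2dx.
\end{equation}
The function $\phi\,\bigl(1+|(\log\phi)'|^2+|(\log\phi)''|\bigr)$ is bounded
on $(1,2)$. Using also \eqref{J} we find that, uniformly in $\gamma\ge1$,
\begin{equation}\label{error}
w\,\frac{|\beta^2+\partial_s\beta|}{\sigma^2}
=w\Bigl|b^2+\partial_tb+\frac{b\,(\log w)'}{2\gamma}\Bigr|
\le C_1a^{-d-2},\qquad C_1=C_1(d).
\end{equation}

We now turn to the tangential part. By \eqref{slice} and the induction
hypothesis there is $C_2=C_2(d)$ such that the operator
$H_t=(\nabla^\Sigma)^*\nabla^\Sigma+C_2a^{-2}-V$ in $L_2(\Sigma_t,E)$ satisfies
\begin{equation}\label{ind}
\Tr(H_t)_-^{\gamma+1/2}\le
\Lcl_{\gamma+1/2,d-1}\int_{\Sigma_t}\tr V^{\gamma+d/2}.
\end{equation}
Here we used that $\gamma+1/2\ge3/2$, so that $R_{\gamma+1/2}=1$.
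For $d=1$ the sphere $\Sigma_t$ consists of two points, we take $C_2=0$,
and \eqref{ind} is an identity. We transfer $(H_t)_-$ to $\mathcal{H}$ and set
$$
W(s)=\sigma^2J^{1/2}(H_t)_-J^{-1/2},\qquad t=t(s).
$$
The forms of the operators $J^{1/2}H_tJ^{-1/2}$ have a common domain, and
their coefficients are continuous in $t\in[a,2a]$. Therefore $W$ is a
bounded norm-continuous function whose values are non-negative operators
of finite rank. Since $H_t\ge-(H_t)_-$, $wJ=\sigma\varphi^2$ and
$dt=\sigma\,ds$,
\begin{equation}\label{tang}
\int_Sw\bigl(|\nabla^\Sigma u|^2+C_2a^{-2}|u|^2-\langle Vu,u\rangle\bigr)dx
\ge-\int_{\mathbb{R}}(Wv,v)_{\mathcal{H}}\,ds.
\end{equation}

We choose $C'=C_1+C_2\max\phi$ and denote by $Q$ the operator
$-d^2/ds^2-W$. Adding \eqref{radial} and \eqref{tang} and using
\eqref{error}, we obtain
\begin{equation}\label{lower}
h_\alpha[u]\ge\int_{\mathbb{R}}\bigl(\|\partial_sv\|_{\mathcal{H}}^2
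-(Wv,v)_{\mathcal{H}}\bigr)ds\ge-(Q_-v,v).
\end{equation}
The choice of $\sigma$ gives $\sigma^{2\gamma+1}ds=w\,dt$. Hence
\eqref{1D}, \eqref{ind} and the identity
$\Lcl_{\gamma,1}\Lcl_{\gamma+1/2,d-1}=\Lcl_{\gamma,d}$ yield
\begin{equation}\label{Q}
\Tr Q_-^\gamma\le R_\gamma\Lcl_{\gamma,1}\int_a^{2a}w\,\Tr(H_t)_-^{\gamma+1/2}dt
\le R_\gamma\Lcl_{\gamma,d}\int_Mw\tr V^{\gamma+d/2}dx.
\end{equation}

Finally, let $\varGamma=\sum_j\lambda_j^{\gamma-1}(\cdot,u_j)u_j$ and
$\gamma'=\gamma/(\gamma-1)$. By \eqref{v}, \eqref{lower} and H\"older's
inequality for the Schatten norms,
$$
-\sum_{j=1}^N\lambda_j^{\gamma-1}h_\alpha[u_j]\le
\Tr\bigl(Q_-UX^{1/2}\varGamma X^{1/2}U^*\bigr)\le
(\Tr Q_-^\gamma)^{1/\gamma}\,\|X^{1/2}\varGamma X^{1/2}\|_{\gamma'}.
$$
If $\gamma=1$, then $X$ and $\varGamma$ are projections and the last norm
is at most $1$. If $\gamma>1$, then $X^{\gamma'}=w$, and the trace
inequality of Lieb and Thirring (see \cite{LT}, \cite{A}) gives
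$$
\Tr\bigl(X^{1/2}\varGamma X^{1/2}\bigr)^{\gamma'}\le
\Tr X^{\gamma'}\varGamma^{\gamma'}
=\sum_{j=1}^N\lambda_j^\gamma\int_Mw|u_j|^2dx.
$$
In both cases \eqref{shell} follows from \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Arguing by induction, we may use Lemma~\ref{L:shell}. Let $C_d$ be the
product of $C'$ and the constant in \eqref{part}. Suppose first that $V$
is continuous and compactly supported. By Lemma~\ref{L:part} and Fubini's
theorem,
$$
h[u]\ge\int h_\alpha[u]\,d\mu(\alpha),\qquad u\in\mathcal{D}.
$$
Discarding the terms that do not contribute to \eqref{main}, we may assume
that $\lambda_j:=-h[u_j]>0$ for all $j$. We integrate \eqref{shell} with
respect to $\mu$, apply H\"older's inequality, and use the identity
$\int w_\alpha\,d\mu=1$ in both factors:
$$
\begin{aligned}
\sum_{j=1}^N\lambda_j^\gamma&\le
-\int\sum_{j=1}^N\lambda_j^{\gamma-1}h_\alpha[u_j]\,d\mu(\alpha)\\
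&\le\biggl(R_\gamma\Lcl_{\gamma,d}\int_M\tr V^{\gamma+d/2}dx\biggr)^{1/\gamma}
\biggl(\sum_{j=1}^N\lambda_j^\gamma\biggr)^{1-1/\gamma}.
\end{aligned}
$$
This is \eqref{main}.

For a general $V$ we take continuous compactly supported $V_n\ge0$
converging to $V$ in $L_{\gamma+d/2}$ and almost everywhere. By Fatou's
lemma,
$\int\langle Vu_j,u_j\rangle\le\liminf_n\int\langle V_nu_j,u_j\rangle$,
and \eqref{main} passes to the limit.

Inequality \eqref{main} with $N=1$, applied to $2V$, shows that $V$ is
form bounded with relative bound $1/2$. Thus $h$ is closed and bounded
below. By \eqref{main} the spectral subspace of the corresponding operator
for $(-\infty,-\varepsilon)$ is finite dimensional for each
$\varepsilon>0$. Taking the eigenfunctions for the $u_j$ we
obtain~\eqref{mainspec}.
\end{proof}

On a closed manifold we take $r$ constant and obtain \eqref{item1} with
\begin{equation}\label{B}
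B=C_dr^{-2}.
\end{equation}

\begin{remark}
For $\gamma\ge3/2$ the constant in \eqref{mainspec} is sharp on every
manifold, by the Weyl asymptotics for $V=\lambda V_0$ with $V_0$ smooth and
compactly supported and $\lambda\to\infty$. The term $B$ cannot be omitted
on a closed manifold. Indeed, taking $V\equiv\lambda$ in \eqref{item1} and
applying the Laplace transform in $\lambda$, we obtain
$$
e^{-tB}\Tr e^{t\Delta}\le(4\pi t)^{-d/2}|M|,\qquad t>0.
$$
Letting $t\to\infty$ shows that $B>0$. Letting $t\to0$ and using the heat
trace expansion shows that $6B$ is at least the mean value of the scalar
curvature.
\end{remark}

\begin{remark}
On $\mathbb{R}^d$ every constant is a regularity scale, and letting it
tend to infinity we recover the results of \cite{LW} and \cite{RS}. For an
open set $\Omega\subsetneq\mathbb{R}^d$ we can take
$r(x)=\dist(x,\partial\Omega)$. Then \eqref{mainspec} holds with a Hardy
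term, with no boundary conditions and no assumptions on $\partial\Omega$.
\end{remark}

\subsection*{Scalar and vector functions on a closed surface}

Let $M$ be a closed surface with Gauss curvature $K$, let
$\kappa=\max_MK_-$, and let $B$ be as in~\eqref{B}. We set
$$
\cLT=4R_1\Lcl_{1,2}=\frac1{\sqrt3\,\pi}=0.1837\dots\,.
$$
In the vector case we assume that $M$ is oriented and denote by $u^\perp$
the rotation of a tangent vector $u$ through the angle $\pi/2$. We recall
Bochner's identity
\begin{equation}\label{Bochner}
\|\nabla u\|^2=\|\rot u\|^2+\|\div u\|^2-\int_MK|u|^2dx.
\end{equation}

\begin{theorem}\label{Th:surf}
Inequality \eqref{item3} holds for every orthonormal family of scalar
functions in $H^1(M)$. If $\{u_j\}_{j=1}^N\subset H^1(TM)$ is an
orthonormal family of vector fields and $\rho=\sum_{j=1}^N|u_j|^2$, then
\begin{equation}\label{vec}
\int_M\rho^2dx\le2\cLT\biggl(\sum_{j=1}^N\bigl(\|\rot u_j\|^2+
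\|\div u_j\|^2\bigr)+(B+\kappa)N\biggr).
\end{equation}
If $u_j=(\nabla\psi_j)^\perp$ for some functions $\psi_j$, then
\begin{equation}\label{sol}
\int_M\rho^2dx\le\cLT\biggl(\sum_{j=1}^N\|\rot u_j\|^2+(B+\kappa)N\biggr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\{u_j\}$ be orthonormal $H^1$ sections of a Hermitian bundle of
rank~$n$, and let $L=nR_1\Lcl_{1,2}$. For a scalar potential $V\ge0$,
inequality \eqref{main} with $\gamma=1$ gives
$$
\int_MV\rho\,dx-\sum_{j=1}^N\|\nabla u_j\|^2-BN\le L\int_MV^2dx.
$$
Since $\rho\in L_2(M)$, we can take $V=\rho/(2L)$ and obtain
\begin{equation}\label{rank}
\int_M\rho^2dx\le n\,\cLT\biggl(\sum_{j=1}^N\|\nabla u_j\|^2+BN\biggr).
\end{equation}
For the trivial line bundle this is \eqref{item3}. For
$TM\otimes\mathbb{C}$ it gives \eqref{vec} in view of~\eqref{Bochner}.

To prove \eqref{sol} we regard $TM$ itself as a Hermitian line bundle with
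$iu=u^\perp$. The Levi-Civita connection is complex linear and metric.
The imaginary part of the Hermitian product of $u_j$ and $u_k$ is
$\pm\int_Mu_j\cdot u_k^\perp dx$. It vanishes because $u_k^\perp$ is a
gradient and $\div u_j=0$. Hence the family is orthonormal over
$\mathbb{C}$, and \eqref{rank} applies with $n=1$. It remains to
use~\eqref{Bochner}.
\end{proof}

\begin{remark}
The fact that the constant does not double for divergence free fields is
known in the plane and on the round sphere, see \cite{CI}, \cite{IL}.
For scalar functions with zero mean the term $BN$ in \eqref{item3} can be
dropped at the cost of the factor $1+B/\Lambda_1$, where $\Lambda_1$ is the
first positive eigenvalue of $-\Delta$ on the connected surface $M$.
We have not tried to evaluate~$B$.
\end{remark}

\section{Navier--Stokes system in a domain on a surface}\label{sec3}

Let $M$ be the two-dimensional sphere with an arbitrary smooth metric, and
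let $\Omega\subseteq M$ be a domain. We consider the system
\begin{equation}\label{NS}
\partial_tu+\nabla_uu+\nabla p=\nu\boldsymbol{\Delta}u+f,\qquad
\div u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $\boldsymbol{\Delta}$ is the Laplace--de Rham operator. The phase
space $H$ is the closure in $L_2$ of the smooth divergence free fields
with compact support in $\Omega$, and $f\in H$. We denote by $H_1$ the
closure of the same set in $H^1$. Since $M$ is simply connected, every
$v\in H_1$, extended by zero, has a stream function on $M$, and the first
eigenvalue of the Stokes operator
$$
\lambda_1=\min_{0\ne v\in H_1}\|\rot v\|^2/\|v\|^2
$$
is positive. As in the plane and on the round sphere (see \cite{T},
\cite{IL} and the references there), system \eqref{NS} generates a
semigroup in $H$ that has a compact global attractor $\mathscr{A}$ and is
uniformly differentiable on it.

\begin{theorem}\label{Th:dim}
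The attractor of \eqref{NS} satisfies
\begin{equation}\label{dim}
\dim_F\mathscr{A}\le\frac1{2\sqrt3\,\pi}
\biggl(1+\frac{2\kappa}{\lambda_1}\biggr)^{1/2}
\biggl(\frac{|\Omega|}{\lambda_1}\biggr)^{1/2}\frac{\|f\|}{\nu^2}
+\frac{2(B+\kappa)|\Omega|}{\sqrt3\,\pi}\,.
\end{equation}
\end{theorem}

\begin{proof}
We use the trace method of \cite{Lieb}, \cite{CF}, \cite{T}. Let $u(t)$ be
a solution on the attractor, let $\mathcal{L}(t)$ be the operator of the
system linearized at $u(t)$, and let $\{v_j\}_{j=1}^m\subset H_1$ be
orthonormal in $H$. Then
$$
\sum_{j=1}^m(\mathcal{L}(t)v_j,v_j)=-\nu\sum_{j=1}^m\|\rot v_j\|^2
-\sum_{j=1}^m\int_\Omega Dv_j\cdot v_j\,dx,
$$
where $D$ is the symmetric part of $\nabla u$. Since $D$ has zero trace,
its eigenvalues are $\pm2^{-1/2}|D|$. Next,
$|\nabla u|^2=|D|^2+\frac12(\rot u)^2$, and \eqref{Bochner} gives
$$
\|D\|^2=\frac12\|\rot u\|^2-\int_MK|u|^2dx\le\frac\vartheta2\|\rot u\|^2,
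\qquad\vartheta=1+\frac{2\kappa}{\lambda_1}\,.
$$
Let $\rho=\sum_j|v_j|^2$, so that $\|\rho\|^2\ge m^2/|\Omega|$. Using
\eqref{sol} and Young's inequality we obtain
$$
\begin{aligned}
\sum_{j=1}^m(\mathcal{L}(t)v_j,v_j)
&\le-\frac\nu{\cLT}\|\rho\|^2+\nu(B+\kappa)m
+\frac{\vartheta^{1/2}}2\|\rho\|\|\rot u\|\\
&\le-\frac{\nu m^2}{2\cLT|\Omega|}+\nu(B+\kappa)m
+\frac{\cLT\vartheta}{8\nu}\|\rot u\|^2.
\end{aligned}
$$
The energy equation implies that
$$
\limsup_{t\to\infty}\sup_{u(0)\in\mathscr{A}}\frac1t\int_0^t
\|\rot u(t')\|^2dt'\le\frac{\|f\|^2}{\lambda_1\nu^2}\,.
$$
Therefore the sum $q(m)$ of the first $m$ global Lyapunov exponents satisfies
$$
q(m)\le-\frac\nu{2\cLT|\Omega|}
\biggl(m^2-2\cLT(B+\kappa)|\Omega|\,m
-\frac{\cLT^2\vartheta|\Omega|\|f\|^2}{4\lambda_1\nu^4}\biggr).
$$
The right-hand side is concave in $m$, and by \cite{CI} its positive root
is an upper bound for $\dim_F\mathscr{A}$. This root does not exceed the
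right-hand side of~\eqref{dim}.
\end{proof}

\begin{remark}
For $K\ge0$ estimate \eqref{dim} becomes \eqref{dimintro}. On the round
sphere $\lambda_1\ge2\pi/|\Omega|$ (see~\cite{IL}), and the leading term
is at most $0.037\,\|f\||\Omega|/\nu^2$. The estimate in \cite{IL} has the
coefficient $0.095\dots$ and no additive term.
\end{remark}

\end{document}
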